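\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Multiplicative digraphs: the smooth case and the acyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cqfd}{\hfill \rule{8pt}{9pt}}
\newcommand{\pf}{\smallskip \noindent {\em Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\al}{\mathrm{al}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dC}{\vec{C}}

\begin{document}

\maketitle
{\small \noindent{\bf Keywords:}
multiplicative digraphs, categorical product, Hedetniemi's conjecture,
Poljak-R\"odl function, arc graphs, undecidability
\newline \noindent {\em AMS Subject Classification:}
05C15, 05C20, 05C60, 03D35.}
\smallskip

\begin{abstract}
A digraph $K$ is {\em multiplicative} if a product $G \times H$ of digraphs
admits a homomorphism to $K$ only when $G$ or $H$ does. We prove that a digraph
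without sources or sinks is multiplicative if and only if it is
homomorphically equivalent to a disjoint union of directed cycles of prime
power length. The main step determines how far the weak Hedetniemi conjecture,
recently disproved by Raanes, fails for digraphs: $K$ receives homomorphisms
from products of two digraphs of arbitrarily large chromatic number if and only
if it contains a connected subdigraph of algebraic length $1$ without sources
or sinks. For acyclic digraphs we show that no effective classification exists.
Multiplicativity is undecidable among them, and some multiplicative acyclic
digraph has an NP-complete colouring problem.
\end{abstract}

\section{Introduction}
A digraph $K$ is {\em multiplicative} if, for all digraphs $G$ and $H$,
$$G \times H \to K \quad \mbox{implies} \quad G \to K \ \mbox{ or } \ H \to K.$$
The arrow stands for the existence of a homomorphism. The product $G \times H$
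has vertex-set $V(G) \times V(H)$, and $((x,y),(x',y'))$ is an arc when
$(x,x')$ and $(y,y')$ both are. Digraphs may have loops, and they are finite
unless we say otherwise. The chromatic number $\chi(G)$ is that of the
underlying graph, and is infinite if $G$ has a loop. Hedetniemi's conjecture,
refuted by Shitov \cite{shitov}, asserted that complete graphs have the
displayed property for undirected $G$ and $H$. The problem of finding all the
multiplicative digraphs goes back to \cite{NP,HHMN}; see \cite{DMSS} for recent
work. It has been solved for special families, such as the oriented cycles
\cite{HZZ}.

Poljak and R\"odl \cite{PR} asked whether $\chi(G \times H)$ must at least tend
to infinity with $\chi(G)$ and $\chi(H)$. Foniok, Ne\v set\v ril and Tardif
\cite{FNT} studied the directed and multifactor forms of this ``weak Hedetniemi
conjecture'' by means of adjoint functors and duals of paths. Raanes
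\cite{raanes} has now disproved it. Together with \cite{poljak}, his theorem
gives digraphs of arbitrarily large chromatic number whose product maps to
$K_3$. We will find all the digraphs which can take the place of $K_3$ in this
statement, and use them to settle the multiplicativity problem for the {\em
smooth} digraphs, those with no sources and no sinks.

Section \ref{walks} contains the positive results on multiplicativity that we
need. In Section \ref{spheres} we adapt the topological idea of Raanes to obtain
products without short directed cycles, and in Section \ref{arc} we develop the
tools which map such products to a prescribed target. These are combined in
Section \ref{smooth}. Theorem \ref{targets} characterises the possible targets,
for two factors and for any number of factors. Our main result,
Theorem~\ref{main}, shows that the smooth multiplicative digraphs are, up to
homomorphic equivalence, the disjoint unions of directed cycles of prime power
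length.

In Section \ref{acyclic} we show that such a classification cannot be extended
to all digraphs. By Theorem \ref{undecidable}, no algorithm recognises the
multiplicative digraphs, even among those with no directed walk of length $5$.

\section{Products of closed walks} \label{walks}
A walk may use arcs in either direction, and it is {\em directed} if it uses all
of them forwards. Its {\em net length} is the number of forward steps minus the
number of backward steps. In a connected digraph $G$, the net lengths of the
closed walks at a vertex form a group $d\Z$, where $d \geq 0$ does not depend on
the vertex. We call $d = \al(G)$ the {\em algebraic length} of $G$. Let $\dC_m$
be the directed cycle on $\Z_m$, so that $\dC_1$ is a loop. A connected digraph
$G$ maps to $\dC_m$ if and only if $m$ divides $\al(G)$. We count $1$ as a prime
power.

The {\em smooth part} of $K$ is induced by the vertices which lie on two-way
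infinite directed walks. It is the largest smooth subdigraph of $K$. Each of its
components contains a directed cycle, and so has algebraic length between $1$
and $|V(K)|$.

The next two lemmas are variants of known facts about oriented paths and
directed cycles (see \cite{NP,HHMN}). We prove them in the form that we will use.

\begin{lemma} \label{climb}
Let $\gamma$ and $\eta$ be closed walks of the same net length $e>0$ in $G$ and
$H$. Then $G \times H$ has a closed walk of net length $e$ whose projections
differ from cyclic shifts of $\gamma$ and $\eta$ only by backtracking. If $G$
and $H$ are given with homomorphisms to $\dC_3$, the walk can be chosen among
the pairs whose two coordinates have the same image.
\end{lemma}

\pf Let $\gamma$ have $n$ steps. Unroll it into an infinite oriented path on
$\Z$, and choose a level function $\lambda:\Z \to \Z$ which increases by $1$
along every arc. If a homomorphism to $\dC_3$ is given, let $\lambda$ reduce to
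it modulo $3$. Then $\lambda(i+n) = \lambda(i)+e$. Let $b$ be the last vertex of
level $0$, so that $b+n$ is the last vertex of level $e$. Treat $\eta$ in the
same way, marking its data with primes. Take $h$ so large that the first vertices
$c, c'$ of level $h$ satisfy $c > b+n$ and $c' > b'+n'$.

Consider the pairs of equal level in the product of the subpaths $[b,c]$ and
$[b',c']$. An inner vertex of either subpath has level strictly between $0$ and
$h$, and its indegree and outdegree are $(1,1)$, $(2,0)$ or $(0,2)$. Hence
$(b,b')$ and $(c,c')$ have degree $1$ and all other pairs have even degree, so
these two pairs are joined by a walk. For the same reason $(b+n,b'+n')$ is
joined to $(c,c')$. We obtain a walk from $(b,b')$ to $(b+n,b'+n')$, and its
image in $G \times H$ is the required closed walk. \cqfd

\begin{lemma} \label{positive}
\begin{itemize}
\item[(i)] A disjoint union of directed cycles of prime power length is
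multiplicative.
\item[(ii)] If $K$ is multiplicative, it remains so after the addition of a new
vertex with arcs to all old vertices, or with arcs from all old vertices.
\end{itemize}
\end{lemma}

\pf (i) Let $K$ be a nonempty union of this kind. If neither $G$ nor $H$ maps to
$K$, they have components whose algebraic lengths $a,b$ are not divisible by any
of the cycle lengths. In particular $a,b>0$. As the cycle lengths are prime
powers, none of them divides $\mathrm{lcm}(a,b)$. By Lemma \ref{climb},
$G \times H$ has a closed walk of this net length, so it does not map to $K$.

(ii) A digraph maps to the first extension of $K$ if and only if its vertices of
positive indegree induce a digraph which maps to $K$. Passing to this induced
subdigraph commutes with products. The second extension is symmetric. \cqfd

\smallskip
We write $T_m$ for the transitive tournament on $\{1,\ldots,m\}$.

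\begin{corollary} \label{above}
If no component of the smooth part of $K$ has algebraic length $1$, then $K$
maps to a loopless multiplicative digraph.
\end{corollary}

\pf Put $N = |V(K)|+1$, and let $C$ be the disjoint union of the cycles $\dC_p$
for primes $p \leq N$. The smooth part of $K$ maps to $C$. Form $M$ from $T_N$,
$C$ and a second copy of $T_N$ by adding all arcs from each of these three
pieces to the later ones. Then $M$ is loopless, and it is multiplicative by
Lemma \ref{positive}.

If the longest directed walk ending at a vertex of $K$ has finite length $i$,
send this vertex to $i+1$ in the first tournament. If this is not the case, but
the longest directed walk starting there has finite length $j$, send it to $N-j$
in the second tournament. The other vertices form the smooth part, which we map
to $C$. This is a homomorphism of $K$ to $M$. \cqfd

\section{Products without short directed cycles} \label{spheres}
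For $d \geq 1$, the digraph $G^{(d)}$ has the vertices of $G$, and an arc
$(x,y)$ whenever a directed walk of length $d$ leads from $x$ to $y$. This
construction preserves homomorphisms and commutes with products.

Raanes \cite{raanes} multiplies two Borsuk graphs built from actions of $\Z_2$
and $\Z_p$. The Borsuk-Ulam theorem applies to each factor, but it fails for the
group $\Z_{2p}$ acting on the product. In this section we run his argument with
two large primes. We use the following classical result.

\begin{theorem}[\cite{dold}] \label{dold}
If $\Z_p$ acts freely and orthogonally on the spheres $S^m$ and $S^n$, and there
is a continuous equivariant map from $S^m$ to $S^n$, then $m \leq n$.
\end{theorem}

For distinct primes $p,q$, let $\zeta_p = e^{2\pi i/p}$ and
$\zeta_q = e^{2\pi i/q}$. The group $\Z_{pq}$ acts on $S^3 \subset \mathbb{C}^2$
through $\alpha(z_1,z_2) = (\zeta_p z_1, \zeta_q z_2)$. The phenomenon in the
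next lemma was discovered by Conner and Floyd \cite{CF}.

\begin{lemma} \label{equivariant}
Every finite free $\Z_{pq}$-CW complex has an equivariant map to $S^3$.
\end{lemma}

\pf Choose $a$ divisible by $q$ with $a \equiv 1 \pmod p$, and $b$ divisible by
$p$ with $b \equiv 1 \pmod q$. Multiplying the arguments of $z_1$ and $z_2$ by
$a$ and $b$ defines an equivariant self-map of $S^3$ of degree $ab$, a multiple
of $pq$. Some small ball has $pq$ disjoint translates, and $\alpha$ preserves
orientation. By modifying the map equivariantly on these balls we can change its
degree by any multiple of $pq$. So there is an equivariant map
$\varphi: S^3 \to S^3$ of degree $0$, and $\varphi$ is null-homotopic as an
ordinary map.

Suppose that an equivariant map has been defined on the $j$-skeleton of the
complex. Its composition with $\varphi$ is null-homotopic, and so extends over
any $(j+1)$-cell. Extend it over one cell in each orbit, and over the others by
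equivariance. The lemma follows by induction. \cqfd

\begin{lemma} \label{longcycles}
For all $g,d \geq 1$ there is a smooth digraph $D$ with no directed cycle of
length at most $g$ and with the following property. For every $c$ there are
loopless digraphs $G_0,H_0$ such that
$$\chi(G_0^{(d)}) > c, \qquad \chi(H_0^{(d)}) > c, \qquad G_0 \times H_0 \to D.$$
\end{lemma}

\pf Take distinct primes $p,q > \max\{g,d\}$. None of
$\alpha,\ldots,\alpha^g$ has a fixed point in $S^3$, so there is $\rho>0$ with
$|\alpha^j z - z| > 3g\rho$ for all $z$ and $1 \leq j \leq g$. Partition $S^3$
into finitely many nonempty sets of diameter less than $\rho$. These are the
vertices of $D$, and $(P,P')$ is an arc if the distance between $\alpha P$ and
$P'$ is less than $\rho$. Clearly $D$ is smooth. A directed cycle of length $j$
yields a point $z$ with $|\alpha^j z - z| \leq 3j\rho$, so $j>g$.

Let $\Sigma$ be the unit sphere of $\mathbb{C}^N$, where
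$2N > c\max\{p,q\}$. The action of $\Z_{pq}$ on $\Sigma \times \Sigma$ by
$(\zeta_p,\zeta_q)$ is free, so Lemma \ref{equivariant} gives an equivariant map
$\psi: \Sigma \times \Sigma \to S^3$. Let $B_p$ be the infinite digraph on
$\Sigma$ whose arcs are the pairs $(x,y)$ with $|\zeta_p x - y| < \varepsilon$,
and define $B_q$ likewise. For small $\varepsilon>0$ these digraphs are
loopless. Since $\psi$ is uniformly continuous, for small $\varepsilon$ the map
which sends $(x,y)$ to the part containing $\psi(x,y)$ is also a homomorphism of
$B_p \times B_q$ to $D$.

Put $\tau = \zeta_p^d$, which has order $p$. If $|\tau x - y| < \varepsilon$,
then $(x,y)$ is an arc of $B_p^{(d)}$. Suppose that $B_p^{(d)}$ has a proper
colouring with classes $A_1,\ldots,A_c$, and let
$f_i(x) = \max\{0, \varepsilon/2 - \mathrm{dist}(x,A_i)\}$. For $x \in A_i$ we
have $f_i(x) > 0$ and $f_i(\tau x) = 0$. Therefore
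$$x \mapsto \bigl(f_i(\tau^j x) - f_i(\tau^{j+1}x)\bigr)_{1 \leq i \leq c,\ j \in \Z_p}$$
is a nowhere vanishing equivariant map to $W^c$, where $W$ is the space of
vectors in $\mathbb{R}^p$ with sum $0$ and $\Z_p$ acts by cyclic shifts. The
action on the unit sphere of $W^c$ is free, so Theorem \ref{dold} gives
$2N \leq c(p-1)$, a contradiction.

By the de Bruijn-Erd\H{o}s theorem, some finite subdigraph of $B_p^{(d)}$ is not
$c$-colourable. Let $G_0 \subseteq B_p$ consist of its vertices together with a
witnessing walk for each of its arcs. We obtain $H_0 \subseteq B_q$ in the same
way. \cqfd

\section{Arc graphs and exponential digraphs} \label{arc}
The vertices of the iterated {\em arc graph} $\delta^k(G)$ are the directed walks
$(x_0,\ldots,x_k)$ of $G$. Every directed walk $(x_0,\ldots,x_{k+1})$ provides an
arc from $(x_0,\ldots,x_k)$ to $(x_1,\ldots,x_{k+1})$. The functor $\delta^k$
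commutes with products, and $\chi(G) \leq 2^{\chi(\delta(G))}$ (see \cite{PR}).

We also have $\delta^k(G^{(d)}) \to \delta^k(G)^{(d)}$. To see this, fix a
witnessing walk for each arc of $G^{(d)}$, and send a sequence of $k$
consecutive arcs to the first $k$ steps of the concatenation of their witnesses.
It follows that for fixed $k$ and $d$,
\begin{equation} \label{growth}
\chi(\delta^k(G)^{(d)}) \mbox{ tends to infinity with } \chi(G^{(d)}).
\end{equation}

The vertices of the {\em exponential digraph} $K^S$ are all the maps from $V(S)$
to $V(K)$. The pair $(\phi,\phi')$ is an arc if $(\phi(a),\phi'(a'))$ is an arc
of $K$ for every arc $(a,a')$ of $S$. Thus $F \times S \to K$ if and only if
$F \to K^S$.

The first lemma of this section is the marker argument of symbolic dynamics
\cite{krieger}, stated for arc graphs.

\begin{lemma} \label{markers}
Let $v$ be a vertex of $F$ which lies on closed directed walks of all lengths
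that exceed $g$ and are divisible by $d$. If $D$ is smooth and has no directed
cycle of length at most $g$, then $\delta^k(D) \times \dC_d \to F$ for some $k$.
\end{lemma}

\pf Let $V(D) = \{1,\ldots,N\}$, and consider a directed walk
$(x_t,z_t)_{t \in \Z}$ in $D \times \dC_d$. We mark times in $N$ rounds. In round
$i$ we mark every $t$ such that $x_t = i$, $z_t = 0$, and no time within distance
$g$ of $t$ was marked in an earlier round. Two times marked in the same round are
more than $g$ apart, by the hypothesis on $D$. Every $t$ with $z_t=0$ ends up
within distance $g$ of a marked time. So the gaps between consecutive marked
times are multiples of $d$ in the interval $(g,2g+d]$.

For each such length fix a closed directed walk at $v$, and fill the gaps with
these walks. We get a directed walk $(y_t)$ in $F$. With $r = Ng+2g+d$, the
vertex $y_t$ is a function of $z_t$ and $(x_{t-r},\ldots,x_{t+r})$, and this
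function depends neither on $t$ nor on the walk. Every finite directed walk in
$D$ extends to a two-way infinite one, so the function is a homomorphism of
$\delta^{2r}(D) \times \dC_d$ to $F$. \cqfd

\smallskip
A smooth digraph $K$ of algebraic length $d$ need not have a vertex such as $v$.
Its algebraic length may result from arcs between different strong components,
which a directed walk can cross in one direction only. The next lemma removes
this difficulty: in a suitable exponential digraph, these crossings can be undone.

\begin{lemma} \label{sweep}
Let $K$ be a connected smooth digraph of algebraic length $d$. There is an
integer $k$ such that for every $m>k$, with $S = \delta^k(T_m)$, some vertex of
$K^S$ lies on closed directed walks of all sufficiently large lengths divisible
by $d$.
\end{lemma}

\pf Put $L = |V(K)|!$. A {\em clock} is a directed walk $w:\Z \to V(K)$ such that
$w(t+L) = w(t)$ for all $t$. Write $w \leadsto w'$ if some directed walk
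$u:\Z \to V(K)$ agrees with $w$ near $-\infty$ and with $w'$ near $+\infty$. We
may shift $u$ by multiples of $L$, and there are finitely many clocks. So there
is a positive multiple $c$ of $L$ such that $u$ can always be chosen to agree
with $w$ for $t \leq 0$ and with $w'$ for $t \geq c$. We take $k = c+L$.

Let $\approx$ be the equivalence relation generated by $\leadsto$. As $K$ is
smooth, for every vertex $x$ and time $t$ there is a directed walk which is at
$x$ at time $t$ and agrees with a clock near each end. The past of one such walk
can be joined to the future of another. Hence all the clocks which occur in this
way lie in a single $\approx$-class $[x,t]$. If $(x,y)$ is an arc, one of these
walks is at $y$ at time $t+1$, so $[x,t] = [y,t+1]$. Following a closed walk of
net length $d$, we find that $[x,0] = [x,d]$. Consequently every clock $w$
satisfies
\begin{equation} \label{shift}
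w \approx w^*, \qquad \mbox{where } w^*(t) = w(t-d).
\end{equation}

Identify the vertices of $K$ with the constant maps in $K^S$. Write
$w \leadsto_S w'$ if some directed walk in $K^S$ agrees with $w$ near $-\infty$
and with $w'$ near $+\infty$. This relation is transitive and contains
$\leadsto$. We claim that it also contains the converse of $\leadsto$.

Suppose that $w' \leadsto w$, and let $u$ agree with $w'$ for $t \leq 0$ and with
$w$ for $t \geq c$. For $t \in \Z$ and a vertex $a = (a_0 < \cdots < a_k)$ of
$S$, put
$$
\nu(t,a) = |\{ j : a_j \leq t+j \}|, \qquad
\phi_t(a) = u\left( t + c - L \left\lfloor \frac{t+\nu(t,a)}{L} \right\rfloor \right).
$$
The argument of $u$ is congruent to $t$ modulo $L$. It is at least $c$ if
$\nu(t,a)=0$, and it is negative if $\nu(t,a) = k+1$. In these two cases
$\phi_t(a)$ equals $w(t)$ and $w'(t)$ respectively. In particular
$\phi_t = w(t)$ for $t \leq 0$ and $\phi_t = w'(t)$ for $t \geq m$.

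Now let $(a,a')$ be the arc of $S$ given by $a_0 < \cdots < a_{k+1}$. Since
$a_j - j$ is nondecreasing, the indices with $a_j \leq t+j$ form an initial
segment of $\{0,\ldots,k+1\}$. If it is empty, then $\phi_t(a) = w(t)$ and
$\phi_{t+1}(a') = w(t+1)$. If it is the whole set, then $\phi_t(a) = w'(t)$ and
$\phi_{t+1}(a') = w'(t+1)$. Otherwise $\nu(t+1,a') = \nu(t,a)-1$, so that
$\phi_t(a)$ and $\phi_{t+1}(a')$ are consecutive vertices of $u$. In each case
they form an arc of $K$. Thus $(\phi_t)$ is a directed walk in $K^S$, and
$w \leadsto_S w'$ as claimed.

By (\ref{shift}) we now have $w \leadsto_S w^*$ for any clock $w$. So in $K^S$
the vertex $w(0)$ lies on a closed directed walk of length $L$, and on another of
length congruent to $d$ modulo $L$. The greatest common divisor of these two
lengths divides $d$, and the lemma follows. \cqfd

\section{Smooth digraphs} \label{smooth}
The three preceding lemmas fit together as follows.

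\begin{theorem} \label{construction}
Let $K$ be a connected smooth digraph of algebraic length $d$. For every $n$
there are loopless digraphs $G,H$ such that $\chi(G^{(d)}) > n$,
$\chi(H^{(d)}) > n$ and $G \times H \to K$.
\end{theorem}

\pf Take $k$ from Lemma \ref{sweep}. The multiples of $d$ induce a tournament in
$T_m^{(d)}$, so by (\ref{growth}) we can choose $m>k$ such that
$S = \delta^k(T_m)$ satisfies $\chi(S^{(d)}) > n$. By Lemma \ref{sweep}, the
digraph $F = K^S$ meets the hypothesis of Lemma \ref{markers} for some $g$. Let
$D$ be given by Lemma \ref{longcycles} for this $g$ and $d$, and choose $k'$ with
$\delta^{k'}(D) \times \dC_d \to K^S$.

With all of this fixed, Lemma \ref{longcycles} and (\ref{growth}) provide
loopless digraphs $G_0,H_0$ such that $G_0 \times H_0 \to D$ and such that both
$\delta^{k'}(G_0)^{(d)}$ and $\delta^{k'}(H_0)^{(d)}$ have chromatic number
greater than $n^{|V(S)|}$. Put
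$$G = \delta^{k'}(G_0) \times \dC_d \times S, \qquad H = \delta^{k'}(H_0).$$
These digraphs are loopless, $\chi(H^{(d)}) > n$, and
$$G \times H \to \delta^{k'}(D) \times \dC_d \times S \to K^S \times S \to K.$$

It remains to bound $\chi(G^{(d)})$. As $\dC_d^{(d)}$ has loops, $G^{(d)}$
contains $X \times S^{(d)}$, where $X = \delta^{k'}(G_0)^{(d)}$. An
$n$-colouring of this product assigns to each vertex of $X$ a map from $V(S)$ to
$\{1,\ldots,n\}$. Since $\chi(X) > n^{|V(S)|}$, the two ends of some arc receive
the same map. This map is a proper $n$-colouring of $S^{(d)}$, which is
impossible. \cqfd

\begin{theorem} \label{targets}
For a digraph $K$, the following are equivalent.
\begin{itemize}
\item[(i)] Some component of the smooth part of $K$ has algebraic length $1$.
\item[(ii)] For every $n$ there are loopless digraphs $G,H$ of chromatic number
greater than $n$ such that $G \times H \to K$.
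\item[(iii)] For every $n$, some finite product of digraphs of chromatic number
greater than $n$ maps to $K$.
\item[(iv)] $K$ maps to no loopless multiplicative digraph.
\end{itemize}
\end{theorem}

\pf Theorem \ref{construction} with $d=1$ shows that (i) implies (ii), and (ii)
implies (iii). Suppose that $K \to M$, where $M$ is loopless and multiplicative.
Any finite product which maps to $K$ has a factor which maps to $M$, and this
factor is $|V(M)|$-colourable. So (iii) implies (iv). By Corollary~\ref{above},
(iv) implies (i). \cqfd

\smallskipWe now come to the main result.

\begin{theorem} \label{main}
The smooth part of a multiplicative digraph is homomorphically equivalent to a
disjoint union of directed cycles of prime power length. A smooth digraph is
multiplicative if and only if it is homomorphically equivalent to such a union.
\end{theorem}

\pf Let $K$ be multiplicative, and let $K'$ be a component of its smooth part,
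with $\al(K') = d$. Apply Theorem \ref{construction} to $K'$ with $n = |V(K)|$.
One of the two factors maps to $K$, so $\chi(K^{(d)}) > |V(K)|$. Hence $K^{(d)}$
has a loop, that is, $\dC_d \to K$. The image of $\dC_d$ lies in the smooth part,
and also $K' \to \dC_d$.

The smooth part is therefore equivalent to the union of the cycles $\dC_d$, where
$d$ ranges over the algebraic lengths of its components. We may keep only those
$d$ which are minimal under divisibility. Suppose that one of them factors as
$d=ab$ with $a,b>1$ coprime. Then $\dC_a \times \dC_b \cong \dC_d$ maps to $K$,
while by minimality neither factor does. So every remaining $d$ is a prime
power. The converse is Lemma \ref{positive}(i). \cqfd

\smallskip
Thus a smooth digraph $K$ is multiplicative exactly when the algebraic length of
each component has a prime power divisor which is the length of a closed directed
walk in $K$. This can be checked in polynomial time.

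A loopless digraph is {\em semicomplete} if any two of its vertices are joined by
at least one arc. Tournaments and complete graphs are examples.

\begin{corollary} \label{semicomplete}
A semicomplete digraph is multiplicative if and only if it has at most one
directed cycle.
\end{corollary}

\pf A strongly connected semicomplete digraph on $n \geq 3$ vertices has directed
cycles of all lengths from $3$ to $n$. So every strong component is a single
vertex, $\dC_2$ or $\dC_3$, or else has algebraic length $1$. A digraph with at
most one directed cycle therefore arises from one of the first three digraphs by
the operations of Lemma \ref{positive}(ii), and is multiplicative. If there are
two directed cycles, then either some strong component has algebraic length $1$,
or there are two nontrivial strong components. In the latter case a vertex of
one and an arc of the other give a closed walk of net length $1$ in the smooth
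part. In both cases Theorem \ref{targets} shows that the digraph is not
multiplicative. \cqfd

\smallskip
For $K = K_3$, statement (ii) of Theorem \ref{targets} follows from
\cite{raanes,poljak}. For a symmetric odd cycle $K$, it says that the product of
two digraphs of large chromatic number can have circular chromatic number
arbitrarily close to $2$. This has no analogue for undirected factors, with
respect to which the odd cycles are multiplicative \cite{HHMN}.

The conditions in Theorem \ref{main} and Corollary \ref{semicomplete} are familiar
from the complexity of the {\em $K$-colouring problem}, which asks whether an
input digraph maps to $K$. For smooth $K$ it is polynomial if $K$ is equivalent
to a union of directed cycles, and NP-complete otherwise \cite{BKN}. For
semicomplete $K$ it is polynomial if $K$ has at most one directed cycle, and
NP-complete otherwise \cite{BHM}. In the next section we will see that this
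parallel breaks down for acyclic digraphs.

\section{Acyclic digraphs} \label{acyclic}
The use of fundamental groups to prove multiplicativity originates with
El-Zahar and Sauer \cite{ES} and Wrochna \cite{wrochna}, whose arguments rely on
the symmetry of undirected graphs. We will extract a symmetric graph from an
arbitrary digraph and apply the same idea to it.

A {\em reflexive graph} is a symmetric digraph with a loop at each vertex. If $R$
is connected and reflexive, let $\pi(R)$ be the fundamental group of its clique
complex. For connected reflexive graphs we have
$\pi(X \times Y) = \pi(X) \times \pi(Y)$, because an edge of $X$ and an edge of
$Y$ span a clique of $X \times Y$. We fix the following data:
\begin{itemize}
\item a connected reflexive graph $R$, a finite abelian $2$-group $\Lambda$, and
a homomorphism $\omega: \pi(R) \to \Lambda$;
\item a nonempty set $\Theta \subseteq \Lambda \setminus \{0\}$ whose complement
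is a union of subgroups.
\end{itemize}
Using a spanning tree, we represent $\omega$ by labels
$\omega(r,r') = -\omega(r',r)$ on the edges, with label $0$ on the loops. The
value of $\omega$ on a closed walk is then the sum of its labels.

For a digraph $G$, let $\Gamma(G)$ be the reflexive graph on the vertices of
positive outdegree, in which two vertices are adjacent if they have a common
outneighbour. For $i=0,1,2$, let $V_i$ be the set of vertices that occur as $x_i$
in a directed walk $(x_0,x_1,x_2,x_3)$ of $G$. Let $\Delta(G)$ be the digraph on
the pairs $(x,i)$ with $x \in V_i$, which has an arc from $(x,i)$ to $(y,i+1)$
whenever $x$ and $y$ are adjacent in $\Gamma(G)$. Here indices are read modulo
$3$. Directly from the definitions,
$\Gamma(G \times H) = \Gamma(G) \times \Gamma(H)$, and $\Delta(G \times H)$ is
the subdigraph of $\Delta(G) \times \Delta(H)$ induced by the pairs with equal
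indices.

A {\em marked walk} is a closed walk $\gamma$ of $\Delta(G)$ whose net length
$\ell(\gamma)$ is odd. By forgetting the indices we also regard it as a closed
walk of $\Gamma(G)$. A {\em solution} for a component $X$ of $\Gamma(G)$ consists
of a homomorphism $f: X \to R$ and a value $\theta \in \Theta$ such that
$$\omega(f(\gamma)) = \ell(\gamma)\,\theta \qquad
\mbox{for every marked walk $\gamma$ in $X$.}$$
A component without marked walks has a constant solution.

The construction in the next lemma follows the pattern of the right adjoints in
\cite{FT}.

\begin{lemma} \label{dual}
From the above data one can compute a digraph $K$ such that $G \to K$ if and only
if every component of $\Gamma(G)$ has a solution. This digraph has no directed
walk of length $5$.
\end{lemma}

\pf A {\em state} is a tuple $s = (p,q,r,\theta,\phi_0,\phi_1,\phi_2)$ with
$p \in \{0,1,2\}$, $q \in \{0,1,2,3\}$, $r \in V(R)$, $\theta \in \Theta$ and
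$\phi_i \in \Lambda \cup \{\circ,\bullet\}$. It is {\em $i$-active} if $p \geq i$
and $q \geq 3-i$. An ordered pair of states $(s,s')$ is {\em consistent} if $r$
and $r'$ are adjacent, $\theta = \theta'$, and the following holds whenever $s$
is $i$-active and $s'$ is $(i+1)$-active:
\begin{equation} \label{rule}
\begin{array}{l}
\mbox{either } \{\phi_i,\phi'_{i+1}\} = \{\circ,\bullet\}, \\
\mbox{or } \phi_i,\phi'_{i+1} \in \Lambda \mbox{ and }
\phi'_{i+1} - \phi_i = \omega(r,r') - \theta.
\end{array}
\end{equation}
The vertices of $K$ are the pairs $(s,N)$, where $s$ is a state and $N$ is a set
of states such that every pair in $N \times N$ is consistent. There is an arc from
$(s,N)$ to $(s',N')$ if $s \in N'$, $p' \geq \min\{p+1,2\}$ and
$q \geq \min\{q'+1,3\}$.

Suppose that $G \to K$. The conditions on $p$ and $q$ ensure that the vertices in
$V_i$ receive $i$-active states. Vertices adjacent in $\Gamma(G)$ receive
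consistent states. So the entries $r$ define a homomorphism $f:\Gamma(G) \to R$,
and $\theta$ is constant on components. A marked walk has an odd number of steps,
so the second alternative of (\ref{rule}) holds all along it. Summing these
equations gives $\omega(f(\gamma)) = \ell(\gamma)\theta$.

Conversely, let solutions be given for all components. We label the vertices
$(x,i)$ of $\Delta(G)$ with values $\phi_i(x)$ satisfying (\ref{rule}), where
$r=f(x)$. On a bipartite component of $\Delta(G)$ we use $\circ$ and $\bullet$.
On any other component, the quantity $\omega(f(\gamma)) - \ell(\gamma)\theta$ is
additive on the closed walks at a base vertex. It vanishes on the odd ones, hence
on all of them, and so labels in $\Lambda$ exist. For a vertex $x$ of $G$, let $p$
and $q$ be the greatest lengths of directed walks ending and starting at $x$,
truncated at $2$ and $3$. Fill in any undefined entries arbitrarily, and let $N$
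be the set of states of the inneighbours of $x$. This defines a homomorphism of
$G$ to $K$.

Finally, a directed path of length $5$ has a vertex in $V_0 \cap V_1 \cap V_2$.
This gives a constant marked walk of net length $3$. As $3\theta \neq 0$ for all
$\theta \in \Theta$, the path does not map to $K$. \cqfd

\begin{lemma} \label{criterion}
Suppose that $\omega$ maps any two commuting elements of $\pi(R)$ into a common
cyclic subgroup of $\Lambda$. Then the digraph $K$ of Lemma \ref{dual} is
multiplicative.
\end{lemma}

\pf Suppose that $G \times H \to K$, and that $X$ and $Y$ are components of
$\Gamma(G)$ and $\Gamma(H)$ without solutions. Both contain marked walks. The
component $X \times Y$ of $\Gamma(G \times H)$ has a solution $(f,\theta)$. For
closed walks $\gamma$ in $X$ and $\eta$ in $Y$, put
$$\xi(\gamma) = \omega(f(\gamma \times \{y\})), \qquad
\xi'(\eta) = \omega(f(\{x\} \times \eta)).$$
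Since $\pi(X \times Y) = \pi(X) \times \pi(Y)$, these values do not depend on $x$
and $y$, and they are the images under $\omega$ of two commuting elements.

Let $\gamma$ and $\eta$ be marked, with net lengths $\ell$ and $\ell'$. After
reversing the walks if necessary, we may assume that $\ell,\ell'>0$. Apply
Lemma~\ref{climb} to $\gamma$ repeated $\ell'$ times and $\eta$ repeated $\ell$
times. It gives a marked walk in $X \times Y$ of net length $\ell\ell'$, whose
projections are homotopic to these two walks. Hence
$\ell'\xi(\gamma) + \ell\,\xi'(\eta) = \ell\ell'\theta$. Division by odd integers
is possible in $\Lambda$, so
$$\xi(\gamma)/\ell + \xi'(\eta)/\ell' = \theta.$$
It follows that $\beta = \xi(\gamma)/\ell$ does not depend on $\gamma$, and
$\beta' = \xi'(\eta)/\ell'$ does not depend on $\eta$.

By hypothesis $\beta$ and $\beta'$ lie in a cyclic $2$-group, and the subgroups of
such a group form a chain. So $\theta = \beta+\beta'$ is a multiple of one of
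them, say of $\beta$. The complement of $\Theta$ is closed under taking multiples,
so $\beta \in \Theta$. But then $(f(\cdot,y),\beta)$ is a solution for $X$, a
contradiction. \cqfd

\smallskip
To construct instances, let $X$ be a reflexive graph in which some vertices carry
a label $0$, $1$ or $2$. Form a digraph $\hat{X}$ on $V(X)$ and some new vertices,
as follows. For each edge of $X$, loops included, add a new common outneighbour of
its ends. For each vertex $x$ with label $i$, add a directed path
$(x_0,x_1,x_2,x_3)$ in which $x_i = x$ and the other vertices are new. Then
$\Gamma(\hat{X})$ consists of $X$ and some one-vertex components. No vertex lies
in two of the sets $V_i$, and the vertices of $X$ in $V_i$ are those labelled $i$.

\begin{theorem} \label{hard}
There is an acyclic multiplicative digraph $K$ for which the $K$-colouring problem
is NP-complete.
\end{theorem}

\pf Let $R$ be the reflexive $9$-cycle, $\Lambda = \Z_2$ and $\Theta = \{1\}$, and
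let $\omega$ be the parity of the winding number. By Lemmas \ref{dual} and
\ref{criterion}, $K$ is acyclic and multiplicative. It is NP-complete to decide
whether a reflexive graph $X$ retracts onto a given induced copy of $R$ \cite{FH}.
Label the vertices of this copy $0,1,2,0,1,2,0,1,2$ in cyclic order. A
homomorphism of $R$ to itself has odd winding number exactly when it is an
automorphism. Hence $\hat{X} \to K$ if and only if $X$ retracts onto $R$. \cqfd

\begin{theorem} \label{undecidable}
It is undecidable whether a given digraph is multiplicative, even for digraphs
with no directed walk of length $5$.
\end{theorem}

\pf Let $\Pi_0$ be a finitely presented group with unsolvable word problem (the
Novikov-Boone theorem, see \cite{rotman}), and put
$B = \Pi_0 * \langle s \rangle$. For a word $w$ in the generators of $\Pi_0$, let
$$\Pi_w = \langle a, b, B \mid [a,b] = [w,s] \rangle.$$
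We can compute a connected reflexive graph $R$ with $\pi(R) = \Pi_w$, by taking
the graph of the barycentric subdivision of a triangulated presentation complex.
Let $\Lambda = \Z_8 \times \Z_2$, and let $\omega$ send $a$ to $(1,0)$, $b$ to
$(0,1)$ and $B$ to $0$. Put
$$\Theta = \{ \theta \in \Lambda : \theta \notin 2\Lambda \mbox{ and } 2\theta \neq 0 \}.$$
We will show that the digraph $K$ of Lemma \ref{dual} is multiplicative if and
only if $w \neq 1$ in $\Pi_0$.

Suppose that $w \neq 1$. Then $[w,s]$ has infinite order, and $\Pi_w$ is the free
product of the free group $F = \langle a,b \rangle$ and $B$, amalgamated over
$C = \langle [a,b] \rangle$. Consider its action on the Bass-Serre tree
\cite{serre}. Since $[a,b]$ is not a proper power, $C$ is malnormal in $F$. So
only the identity fixes two edges at a vertex of type $F$, and hence only the
identity fixes a path with three edges.

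Let $g \in \Pi_w$ satisfy $\omega(g) \neq 0$. Edge stabilisers and conjugates of
$B$ lie in the kernel of $\omega$. So if $g$ fixes a vertex, it fixes exactly one,
of type $F$. The centraliser of $g$ then lies in a conjugate of $F$, and is
cyclic. If $g$ fixes no vertex, its centraliser acts faithfully by translations on
the axis of $g$, and is again cyclic. Thus Lemma \ref{criterion} applies, and $K$
is multiplicative.

Now suppose that $w=1$. Then $a$ and $b$ commute, so they are realised by a
continuous map from the torus to the clique complex of $R$. By simplicial
approximation on a fine grid, there are a reflexive cycle $Z$ of some length
$n \geq 4$ and a homomorphism $h: Z \times Z \to R$ with the following property.
If a closed walk winds $i$ times in the first coordinate and $j$ times in the
second, then the value of $\omega$ on its image is $(i,j) \in \Lambda$.

Fix $\ell \geq 2n$ divisible by $3$ with $\ell \equiv 1 \pmod 8$. For
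$|e| \leq 2$, we attach a {\em collar of degree $e$} to $Z$ as follows. Take a new
reflexive cycle $(x_i)_{i \in \Z_\ell}$ and a homomorphism $\rho$ of it to $Z$
which winds $e$ times. Join $x_i$ to $\rho(x_i)$ and $\rho(x_{i+1})$, and label
$x_i$ with $i \bmod 3$. The collar is a marked walk of net length $\ell$, it is
homotopic to $Z$ traversed $e$ times, and $\rho$ extends to a retraction onto $Z$.

Let $X$ be $Z$ with one collar of degree $2$, and let $Y$ be $Z$ with two collars
of degrees $1$ and $-1$. Note that $\ell\theta = \theta$ for all
$\theta \in \Lambda$. A solution for $X$ would have $\theta = 2\omega(f(Z))$, and
a solution for $Y$ would have $\theta = \omega(f(Z)) = -\theta$. Both are excluded
by the definition of $\Theta$, so neither $\hat{X}$ nor $\hat{Y}$ maps to $K$.

On the other hand, let $f: X \times Y \to R$ be the composition of the two
retractions with $h$. A marked walk in $X \times Y$ has net length $j\ell$ for
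some $j$, and it runs $j$ times around one collar in each coordinate. The value of
$\omega$ on its image is $(2j,\pm j) = j\ell\,(2,1)$. As $(2,1) \in \Theta$, this
is a solution for $X \times Y$. Every other component of
$\Gamma(\hat{X} \times \hat{Y})$ meets at most one of the sets $V_i$, and so has no
marked walk. Therefore $\hat{X} \times \hat{Y} \to K$, and $K$ is not
multiplicative. \cqfd

\section{Finite duality}
The table below compares the two classes of digraphs that we have treated.
$$
\begin{array}{lcc}
 & \mbox{smooth $K$} & \mbox{acyclic $K$} \\[2pt]
\mbox{Recognising multiplicativity} & \mbox{polynomial} & \mbox{undecidable} \\
\mbox{$K$-colouring, for multiplicative $K$} & \mbox{polynomial} & \mbox{can be NP-complete} \\
\mbox{Statement (ii) of Theorem \ref{targets}} & \mbox{iff a component has $\al = 1$} & \mbox{never}
\end{array}
$$
The interleaved adjoints $\iota_k(T_n)$ of \cite{FNT} are acyclic, whereas for
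$n > 2k$ their symmetrisations are equivalent to non-bipartite circular cliques
\cite{YZ}. By Theorem \ref{targets}, the symmetrisations receive products of
digraphs of arbitrarily large chromatic number, and the adjoints themselves do
not.

The factors considered in \cite{FNT} have finite duality, and our construction
does not provide factors of this kind. We do not know whether Theorem
\ref{targets} remains true when $G$ and $H$ in (ii) are required to have finite
duality. We also leave open whether multiplicativity is decidable for digraphs with
tree duality, and how far the bound $5$ in Theorem \ref{undecidable} can be lowered.

\end{document}
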